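\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathcal H}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\T{{\mathcal T}}
\def\V{{\mathcal V}}
\def\gg{{\mathfrak g}}
\def\kk{{\mathfrak k}}
\def\pp{{\mathfrak p}}
\def\zz{{\mathfrak z}}
\def\eps{\varepsilon}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
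\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Holomorphic projection in arbitrary weight]{Holomorphic projection for $\Sp_m(\RR)$ -- Arbitrary genus and arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum the Poincar\'e series of exponential type on $\Sp_m(\RR)$ with the factor $\exp(-\eps\trace y^{-1})$ and divide by a Bessel function of matrix argument. For every genus $m$ and every integral weight $\kappa\geq1$, the quotient converges in $L^2$ to a holomorphic modular form as $\eps\to0$. This yields a Sturm formula, without phantom terms, for the holomorphic projection of every square integrable function. It includes the weights $\kappa\leq m$ below the discrete series, where Sturm's integral diverges. The spectral input is a sharp bound for the infinitesimal characters of unitary representations with a scalar $K$-type. An appendix gives an iterative formula for vector valued weights on all symmetric tube domains.
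\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Holomorphic projection turns the real analytic kernel of a Rankin--Selberg integral into a holomorphic modular form. Its arithmetic applications depend on a formula for the Fourier coefficients of that form. Let $F=\sum_\tau A_\tau(y)e^{2\pi i\trace(\tau x)}$ be a modular function of genus $m$ and weight $\kappa$. According to Sturm's formula, the $\tau$-th coefficient of its projection is an explicit multiple of
\begin{equation}\label{sturm_integral}
 \int_{y>0}A_\tau(y)\,e^{-2\pi\trace(\tau y)}\det(y)^{\kappa-m-1}\,dy\:.
\end{equation}
Under growth conditions on $F$ this was proved for $\kappa>2m$ by Sturm \cite{St1}, \cite{St2} and Panchishkin \cite{CP}, for $(m,\kappa)=(1,2)$ by Gross and Zagier \cite{GZ}, and for $(m,\kappa)=(2,4)$ by Maurischat \cite{Ma1}. We prove a version which holds for every genus, every integral weight $\kappa\geq1$ and every square integrable $F$.

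The results for low weight quoted above rest on Poincar\'e series with Hecke's factor $\det(y)^s$, continued to $s=0$. That method meets two obstacles. First, it may give the wrong answer. Maurischat and Weissauer \cite{MW} found a non-holomorphic phantom term for $(m,\kappa)=(2,3)$. Maurischat showed that such terms occur for $\kappa=m+1$ in every genus $m\geq2$, and asked about the weights $m+2,\dots,2m$ (\cite{Ma2}, see also \cite{Ma3}). Second, for $\kappa\leq m$ the integral (\ref{sturm_integral}) diverges even for holomorphic $F$. This range contains weight one in genus one, and weight two in genus two, the weight of abelian surfaces. Here holomorphic forms need not be isolated in the spectrum. For $\kappa=m$ their infinitesimal character lies on the line $(m-1,\dots,1,it)$, which carries unitary Klingen Eisenstein series.

We change the convergence factor. For $\tau>0$ and $\eps>0$ consider
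\begin{equation*}
 P_\tau(z,\eps)\:=\:c_\Gamma^{-1}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
 \Bigl(e^{2\pi i\trace(\tau z)-\eps\trace(y^{-1})}\Bigr)\Big\vert_\kappa\gamma\:.
\end{equation*}
Here $\Gamma$ is any group commensurable with $\Sp_m(\ZZ)$, and $c_\Gamma$ is a volume factor. These series converge absolutely in all weights. We compare them with
\begin{equation}\label{def_b}
 b_\tau(\eps)\:=\:\int_{y>0}e^{-4\pi\trace(\tau y)-\eps\trace(y^{-1})}\det(y)^{\kappa-m-1}\,dy\:,
\end{equation}
which is a Bessel function of the second kind in the sense of Herz \cite{Herz}. For $\kappa\leq m$ it tends to infinity as $\eps\to0$.

The behaviour for $\eps\to0$ is governed by two families of Casimir elements, with Harish-Chandra images
\begin{equation}\label{def_D}
 D_+(u,\Lambda)\:=\:\prod_{j=1}^m(u^2-\Lambda_j^2)\:,\qquad
 D_-(v,\Lambda)\:=\:\prod_{\pm}(v\pm\Lambda_1\pm\dots\pm\Lambda_m)\:.
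\end{equation}
For $m=2$ these are the operators of \cite{Ma1}. We do not use their resolvents. Instead, $D_-$ gives an ordinary differential equation for the Poincar\'e series in the variable $\log\eps$. Its characteristic roots are controlled by a positivity property of $D_+$, which has the following consequence (Theorem~\ref{thm_unitary}).

\begin{thm}\label{intro_unitary}
Let $\Lambda$ be the infinitesimal character of an irreducible unitary representation of $\Sp_m(\RR)$ containing the scalar $K$-type $\kappa\geq1$. Then
\begin{equation*}
 \sum_{j=1}^m\lvert\re\Lambda_j\rvert\:\leq\:\sum_{j=1}^m\lvert\kappa-j\rvert\:.
\end{equation*}
\end{thm}

For $\kappa\leq m$ there are non-holomorphic representations for which equality holds. We show that the holomorphic one is distinguished among them by a double characteristic root. It therefore dominates the others by a factor $\log(1/\eps)$, and no spectral gap is needed. The main result is as follows (Theorem~\ref{thm_limit}).

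\begin{thm}
Let $m\geq1$ and $\kappa\geq1$ be integers. The limit
\begin{equation*}
 p_\tau\:=\:\lim_{\eps\to0}\frac{P_\tau(\cdot,\eps)}{b_\tau(\eps)}
\end{equation*}
exists in $L^2$ and locally uniformly. It is the holomorphic form which represents the $\tau$-th Fourier coefficient on the space of square integrable holomorphic forms of weight $\kappa$.
\end{thm}

By unfolding we obtain the projection (Theorem~\ref{thm_projection}).

\begin{thm}\label{intro_projection}
Let $m\geq1$ and $\kappa\geq1$ be integers, and let $F$ be any square integrable modular function of weight $\kappa$. For $\tau>0$ the $\tau$-th Fourier coefficient of its holomorphic projection is
\begin{equation*}
 \lim_{\eps\to0}\:\frac1{b_\tau(\eps)}\int_{y>0}A_\tau(y)\,e^{-2\pi\trace(\tau y)-\eps\trace(y^{-1})}\det(y)^{\kappa-m-1}\,dy\:.
\end{equation*}
\end{thm}

This applies, for example, to the product of a cusp form with an Eisenstein series or with one of its derivatives.

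Several ideas are taken from elsewhere. Theorem~\ref{intro_unitary} is a bound of the kind predicted by the convex hull form of the Dirac inequality, conjectured by Salamanca-Riba and Vogan \cite{SV}. Other positivity conditions for scalar $K$-types are studied in \cite{SZ}. Letting the Casimir element act on the tensor product with the standard representation goes back to \cite{PP}, and it has been applied to unitarity in \cite{CT}. The stepwise improvement of exponents in section~\ref{sec_limit} follows Harish-Chandra's treatment of matrix coefficients (see \cite[Ch.~4]{Wa}). The convergence proof is Klingen's \cite{Kl}, in the form given in \cite{Ma1}.

Theorem~\ref{intro_projection} is restricted to integral scalar weights and to $\tau>0$. In the appendix we prove a second, iterative formula without these restrictions. It holds on all symmetric tube domains, in particular for the orthogonal groups proposed in \cite{Ma1}. Functions which are not square integrable are not treated in this paper.

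\section{Casimir elements}\label{sec_casimir}

Let $G=\Sp_m(\RR)\subset\GL_{2m}(\RR)$ act on the Siegel halfspace $\HH=\{z=x+iy\}$. Let $Y$ be the cone of positive definite matrices, and write $a'$ for the transpose of $a$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put
\begin{equation*}
 (F\vert_\kappa g)(z)\:=\:\det(cz+d)^{-\kappa}F(gz)\:.
\end{equation*}
Throughout, $\kappa\geq1$ is an integer. Let $K$ be the stabilizer of $i=iE_m$, and let $\gg=\kk\oplus\pp$ be the Cartan decomposition. We identify $K$ with $U(m)$ in such a way that the lift $g\mapsto(F\vert_\kappa g)(i)$ of a function $F$ on $\HH$ has the $K$-type $\det^\kappa$. By means of this lift the center $\zz_\CC$ of the universal enveloping algebra acts on functions on $\HH$.

Let $B$ be the Borel subgroup given by $c=0$ and $a$ upper triangular. Then $M=B\cap K\cong\{\pm1\}^m$, and the half sum of positive roots is $\delta=(m,\dots,1)$. The Weyl group $W$ acts on $\CC^m$ by permutations and sign changes. The Harish-Chandra isomorphism $Z\mapsto Z(\Lambda)$ identifies $\zz_\CC$ with the $W$-invariant polynomials in $\Lambda\in\CC^m$. So the coefficients of the polynomials (\ref{def_D}) come from $\zz_\CC$.

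Let $C_1=\sum X_iX_i^\ast$ be the quadratic Casimir element for the form $\frac12\trace(X_1X_2)$. We take a basis $\{X_i\}$ of $\gg$ adapted to $\kk\oplus\pp$. Then $C_1(\Lambda)=\sum_j(\Lambda_j^2-\delta_j^2)$. Holomorphic functions have the infinitesimal character
\begin{equation*}
 \Lambda^\kappa\:=\:(\kappa-1,\kappa-2,\dots,\kappa-m)\:.
\end{equation*}
On functions of weight $\kappa$ we have the well-known identity
\begin{equation}\label{casimir_laplace}
 C_1\:=\:C_1(\Lambda^\kappa)-\Box\:,
\end{equation}
where $\Box$ is a positive multiple of the elliptic operator $\bar\partial^\ast\bar\partial$ (see \cite[Sec.~1.2]{Ma1}, where $\Box=-\trace(E_+E_-)$).

The next proposition is the positivity property of $D_+$. We abbreviate
\begin{equation*}
 k\:=\:\kappa-\tfrac12\:.
\end{equation*}

\begin{prop}\label{prop_positivity}
Let $\pi$ be an irreducible unitary representation of $G$ with infinitesimal character $\Lambda$ which contains the $K$-type $\det^\kappa$. There are finitely many real numbers $\beta_i\leq k^2$ and $p_i>0$, with $\sum p_i=1$, such that
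\begin{equation}\label{ratio}
 \frac{D_+(u+\frac12,\Lambda)}{D_+(u-\frac12,\Lambda)}\:=\:\frac{1+m(k+u)g(u)}{1+m(k-u)g(u)}\:,
 \qquad g(u)\:=\:\sum_i\frac{p_i}{u^2-\beta_i}\:.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop_positivity}]
We work with $(\gg,K)$-modules. By Casselman's subrepresentation theorem \cite[3.8]{Wa}, $\pi$ embeds into a normalized principal series $\I=\Ind_B^G(\chi\otimes\Lambda)$, for a suitable $\Lambda$ in the given $W$-orbit. By Frobenius reciprocity, $\chi$ is the restriction of $\det^\kappa$ to $M$, and $\det^\kappa$ occurs exactly once in $\I$.

Let $V=\CC^{2m}$ be the standard representation of $G$. Under $K$ it splits into the standard representation $V_+$ of $U(m)$ and its dual $V_-$. Let $\mu=\det^\kappa\otimes V_-$, and put
\begin{equation*}
 \M\:=\:\Hom_K(\mu,\I\otimes V)\:=\:\M_-\oplus\M_+\:,\qquad \M_\pm\:=\:\Hom_K(\mu,\I\otimes V_\pm)\:.
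\end{equation*}
The operator $T=-m-\sum_iX_i\otimes X_i^\ast$ on $\I\otimes V$ commutes with $\gg$ and $K$, so it acts on $\M$. We compute its characteristic polynomial in two ways.

\emph{The eigenvalues.} As $C_1$ acts on $V$ by $2m+1$, we have
\begin{equation*}
 T\:=\:\tfrac12\bigl(1+C_1(\Lambda)-C_1\vert_{\I\otimes V}\bigr)\:.
\end{equation*}
A $B$-stable flag in $V$ gives a filtration of $\I\otimes V$ with the $2m$ quotients $\Ind_B^G(\chi\chi_j\otimes(\Lambda\pm e_j))$. Here $\chi_j$ is the $j$-th coordinate character of $M$. Each quotient contains $\mu$ exactly once, because $\mu\vert_M=\bigoplus_j\chi\chi_j$. The operator $T$ acts on it by $\mp\Lambda_j$. Hence
\begin{equation}\label{charpoly}
 \det(u-T\vert_\M)\:=\:D_+(u,\Lambda)\:.
\end{equation}

\emph{The block matrix.} We have $\M_\pm=\Hom_K(\det^\kappa\otimes V_-\otimes V_\mp,\I)$, and both spaces have dimension $m$. The $K$-types of $\I$ which contribute to $\M_-$ have the highest weights
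\begin{equation*}
 \lambda^{(0)}=(\kappa,\dots,\kappa)\quad\textrm{and, if $m\geq2$,}\quad\lambda^{(1)}=\lambda^{(0)}+e_1-e_m\:.
\end{equation*}
Only $\lambda^{(2)}=\lambda^{(0)}-2e_m$ contributes to $\M_+$, since $\bigwedge^2V_-$ has no $M$-invariants. The Casimir element of $\kk$ has the eigenvalue $c(\lambda)=\sum_i\lambda_i(\lambda_i+m+1-2i)$. Thus $c(V_\pm)=m$, and
\begin{align*}
 c(\mu)&=m\kappa^2-2\kappa+m\:, & c(\lambda^{(0)})&=m\kappa^2\:,\\
 c(\lambda^{(1)})&=m\kappa^2+2m\:, & c(\lambda^{(2)})&=m\kappa^2-4\kappa+2m+2\:.
\end{align*}
On the part of $\M$ belonging to $\lambda$, the sum of the $X_i\otimes X_i^\ast$ with $X_i\in\kk$ acts by $\frac12(c(\mu)-c(\lambda)-m)$. The sum over $\pp$ interchanges $\M_-$ and $\M_+$. Therefore
\begin{equation*}
 T\:=\:\begin{pmatrix}\kappa-m\Pi&A\\ \tilde A&1-\kappa\end{pmatrix}\quad\textrm{on }\M_-\oplus\M_+\:,
\end{equation*}
where $\Pi$ is the projection of rank one belonging to $\lambda^{(0)}$. By (\ref{charpoly}),
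\begin{align*}
 D_+(u+\tfrac12,\Lambda)&=\det\bigl((u+k)(u-k+m\Pi)-A\tilde A\bigr)\\
 &=\det(u^2-k^2-A\tilde A)\cdot\bigl(1+m(k+u)g(u)\bigr)\:,
\end{align*}
with $g(u)=\trace\bigl(\Pi(u^2-k^2-A\tilde A)^{-1}\bigr)$. The functions $D_+(\cdot,\Lambda)$ and $g$ are even. Replacing $u$ by $-u$ and dividing, we obtain the quotient in (\ref{ratio}).

\emph{Unitarity.} The subspace $\Hom_K(\mu,\pi\otimes V)$ of $\M$ is stable under $\Pi$, $A$ and $\tilde A$, and it contains the image of $\Pi$. It has an inner product coming from that of $\pi$ and the standard one of $V$. On this subspace $\Pi$ is the orthogonal projection to a unit vector $e$. Elements of $\pp$ are skew Hermitian on $\pi$ and Hermitian on $V$, so $\tilde A=-A^\ast$ there. Thus
\begin{equation*}
 g(u)\:=\:\bigl\langle\bigl(u^2-(k^2-AA^\ast)\bigr)^{-1}e,e\bigr\rangle\:.
\end{equation*}
Diagonalizing the Hermitian operator $k^2-AA^\ast\leq k^2$ gives the asserted form of $g$.
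\end{proof}

\section{On the spectrum of $L^2(\Gamma\backslash G)$ in weight $\kappa$}\label{sec_spectrum}

\subsection{Unitary parameters}
We always choose the representative $\Lambda$ of an infinitesimal character such that its real parts $\nu_j=\re\Lambda_j$ satisfy $\nu_1\geq\dots\geq\nu_m\geq0$. Put
\begin{equation*}
 \omega\:=\:\sum_{j=1}^m\lvert\kappa-j\rvert\:,\qquad
 \iota\:=\:\begin{cases}1,&\textrm{if }\kappa\leq m\:,\\0,&\textrm{if }\kappa>m\:.\end{cases}
\end{equation*}
So $\iota$ is the number of vanishing coordinates of $\Lambda^\kappa$.

\begin{thm}\label{thm_unitary}
Let $\Lambda$ be the infinitesimal character of an irreducible unitary representation of $G$ containing the $K$-type $\det^\kappa$.
\begin{itemize}
 \item[(a)] We have $\sum_j\nu_j\leq\omega$.
 \item[(b)] We have $\sum_j\max(\nu_j,1)\leq\omega+\iota$.
 \item[(c)] Suppose that $\sum_j\nu_j=\omega$. If $\iota=1$, suppose also that $\Lambda_m=0$. Then $\Lambda\in W\Lambda^\kappa$.
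\end{itemize}
\end{thm}

For the proof let $\Sigma$ be the multiset of the $2m$ numbers $\pm\Lambda_j$. The quotient (\ref{ratio}) is
\begin{equation*}
 \varrho(u)\:=\:\prod_{\lambda\in\Sigma}\frac{u-\lambda+\frac12}{u-\lambda-\frac12}\:.
\end{equation*}
By Proposition~\ref{prop_positivity} it is real on the real axis. For $\sigma\in\RR$ define
\begin{equation*}
 n(\sigma)\:=\:\#\{\lambda\in\Sigma\mid\lvert\re\lambda-\sigma\rvert<\tfrac12\}\:.
\end{equation*}
Statements about this step function are meant outside the finite set $\re\Sigma\pm\frac12$. There $n(\sigma)$ is the number of poles minus the number of zeros of $\varrho$ in the halfplane $\re u>\sigma$. Put $\sigma_0=\max(k,m-k)$.

\begin{lem}\label{lem_zeros}
All zeros of $\varrho$ with positive real part are real. The set $J=\{\sigma>0\mid\varrho(\sigma)<0\}$ is contained in $(0,\sigma_0]$. On $(0,\infty)$ we have
\begin{equation*}
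 n\:=\:\mathbf 1_J+2d\:,
\end{equation*}
where $d$ is a nonincreasing function with nonnegative integer values.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem_zeros}]
Write (\ref{ratio}) as
\begin{equation*}
 \varrho(u)\:=\:\frac{R(u)+u}{R(u)-u}\:,\qquad R(u)\:=\:k+\frac1{m\,g(u)}\:.
\end{equation*}
At the poles of $R$ we have $\varrho=1$. So the zeros $u\neq0$ of $\varrho$ are those of $R(u)+u$. If $\re u>0$ and $\im u>0$, then $\im g(u)<0$, hence $\im(R(u)+u)>0$. Together with complex conjugation this proves the first claim.

On the positive axis $g$ has negative derivative wherever it is finite. So $R$ has nonnegative derivative wherever it is finite. Hence a positive zero $u_0$ of $R(u)+u$ is simple, and this function increases there. As $R(u_0)-u_0=-2u_0<0$, the function $\varrho$ is positive just left of $u_0$ and negative just right of it.

For $u>\sigma_0$ we have $0<g(u)\leq(u^2-k^2)^{-1}$, and thus
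\begin{equation*}
 R(u)-u\:\geq\:\frac{(u-k)(u+k-m)}m\:>\:0\:.
\end{equation*}
So $\varrho(u)>0$ there, which is the second claim.

Now let $\sigma$ decrease from $+\infty$, where $n-\mathbf 1_J$ vanishes. On passing a zero of $\varrho$, both $n$ and $\mathbf 1_J$ drop by one. A pair of conjugate poles increases $n$ by an even number and does not affect $\mathbf 1_J$. A real pole of order $r$ increases $n$ by $r$, and it changes $\mathbf 1_J$ exactly if $r$ is odd. In each case $n-\mathbf 1_J$ changes by a nonnegative even integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_unitary}]
Put $N(\sigma)=\int_\sigma^\infty n$, and write $r_+=\max(r,0)$. As $n$ is even with total integral $2m$, we have $N(0)=m$. Let $\sigma>0$. If $d(\sigma)\geq1$, then $n\geq2$ on $(0,\sigma)$, so $N(\sigma)\leq m-2\sigma$. If $d(\sigma)=0$, then $n=\mathbf 1_J$ on $(\sigma,\infty)$. In both cases
\begin{equation}\label{tail}
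 N(\sigma)\:\leq\:\max\bigl\{m-2\sigma,\:\min\bigl(m,(\sigma_0-\sigma)_+\bigr)\bigr\}\:.
\end{equation}
By continuity this holds for all $\sigma\geq0$.

Let $\Sigma^\kappa$, $n^\kappa$ and $N^\kappa$ be the corresponding objects for $\Lambda^\kappa$. On the positive axis
\begin{equation*}
 n^\kappa\:=\:\mathbf 1_{(0,k)}+\mathbf 1_{(0,m-k)}\quad\textrm{if }\kappa\leq m\:,\qquad
 n^\kappa\:=\:\mathbf 1_{(k-m,k)}\quad\textrm{if }\kappa>m\:.
\end{equation*}
So the right hand side of (\ref{tail}) equals $N^\kappa(\sigma)$. For integers $l\geq0$ we obtain
\begin{equation}\label{tail_l}
 \sum_j\min\bigl((\nu_j-l)_+,1\bigr)\:=\:N(l+\tfrac12)\:\leq\:N^\kappa(l+\tfrac12)\:.
\end{equation}
Summation over $l\geq0$ gives (a). Summation over $l\geq1$ gives
$\sum_j(\nu_j-1)_+\leq\sum_j(\lvert\kappa-j\rvert-1)_+=\omega+\iota-m$, which is (b).

Under the hypothesis of (c), equality holds in (\ref{tail_l}) for all $l\geq0$. We show by induction on $l\geq1$ that $\Sigma$ and $\Sigma^\kappa$ agree in the strip $\lvert\re\lambda\rvert<l$. From $\sum_j\min(\nu_j,1)=m-\iota$ and the hypothesis on $\Lambda_m$ we get $\nu_j\geq1$ for $j\leq m-\iota$. This is the case $l=1$.

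Assume the claim for $l$. Then on the interval $I=(l-\frac12,l+\frac12)$ we have
\begin{equation}\label{n_on_I}
 n(\sigma)\:=\:\#\{\lambda\in\Sigma\mid l\leq\re\lambda<\sigma+\tfrac12\}\:,
\end{equation}
which is nondecreasing. By the equalities in (\ref{tail_l}), the integral of $n$ over $I$ is the multiplicity $r\in\{0,1,2\}$ of $l$ in $\Sigma^\kappa$. If $n\geq2$ at some point of $I$, then $n\geq2$ to the right of it by monotonicity, and to the left of it by Lemma~\ref{lem_zeros}. So $n=2=r$ on $I$. Otherwise $n$ takes only the values $0$ and $1$ on $I$. As its integral is an integer, again $n=r$ on $I$.

By (\ref{n_on_I}), exactly $r$ elements of $\Sigma$ have real part $l$, and none has real part in $(l,l+1)$. Suppose that such an element $\lambda$ is not real. Then $\lambda-1\notin\Sigma$ by the induction hypothesis. So $\lambda-\frac12$ is a non-real zero of $\varrho$ with positive real part, contrary to Lemma~\ref{lem_zeros}. As $\Sigma=-\Sigma$, the claim holds for $l+1$.
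\end{proof}

We number the $2^m$ roots $s_i=s_i(\Lambda)$ of $D_-(v,\Lambda)$ such that
\begin{equation*}
 s_1\:=\:\Lambda_1+\dots+\Lambda_m\:,\qquad s_2\:=\:s_1-2\Lambda_m\:.
\end{equation*}

\begin{cor}\label{cor_roots}
For $\Lambda$ as in Theorem~\ref{thm_unitary} we have $\re s_i\leq\omega$ for all $i$, and $\re s_i\leq\omega-1$ for $i>1+\iota$.
\end{cor}

\begin{proof}
The first claim is part (a) of the theorem. If $i>1+\iota$, then some $\Lambda_j$ with $j\leq m-\iota$ enters $s_i$ with a negative sign. Hence
\begin{equation*}
 \re s_i\:\leq\:\sum_j\nu_j-2\nu_{m-\iota}\:\leq\:\sum_{j<m-\iota}\nu_j\:.
\end{equation*}
By part (b) the last sum is at most $\omega+\iota-(1+\iota)$.
\end{proof}

\subsection{Spectral decomposition}\label{subsec_decomposition}
Let $\Gamma\subset G$ be commensurable with $\Sp_m(\ZZ)$. Let $L^2_\kappa$ be the Hilbert space of functions on $\HH$ which satisfy $F\vert_\kappa\gamma=F$ for $\gamma\in\Gamma$, with scalar product
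\begin{equation*}
 \langle F,f\rangle\:=\:\int_{\Gamma\backslash\HH}F(z)\overline{f(z)}\det(y)^\kappa\,dv_z\:,\qquad dv_z=\frac{dx\,dy}{\det(y)^{m+1}}\:.
\end{equation*}
Let $\A_\kappa$ be its closed subspace of holomorphic functions, and let $\pr$ be the orthogonal projection to $\A_\kappa$.

The lift identifies $L^2_\kappa$ with the $\det^\kappa$-isotypical part of $L^2(\Gamma\backslash G)$. Decompose $L^2(\Gamma\backslash G)$ into a direct integral of irreducible unitary representations, and choose the ordered representatives $\Lambda$ measurably. Then measurable functions of $\Lambda$ act on $L^2_\kappa$ as multiplication operators. Almost every $\Lambda$ occurring in $L^2_\kappa$ satisfies Theorem~\ref{thm_unitary}. We need nothing else about the decomposition.

Let $\D$ be the space of those $F\in L^2_\kappa$ for which $ZF\in L^2_\kappa$ in the sense of distributions, for all $Z\in\zz_\CC$. It is topologized by the seminorms $\lVert ZF\rVert$. The operator $C_1$ is elliptic and essentially selfadjoint on compactly supported functions of weight $\kappa$. So by \cite{Ne} the lifts of the elements of $\D$ are exactly the smooth vectors of this $K$-type. On them $Z$ acts as multiplication by $Z(\Lambda)$. The $\Lambda_j$ are roots of the monic polynomial $D_+(u,\Lambda)$, so they are bounded by one plus the sum of the absolute values of its coefficients. Thus multiplication by $\Lambda_j$, and by $s_i$, maps $\D$ continuously to itself.

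\begin{lem}\label{lem_holomorphic}
The projection $\pr$ is multiplication by the characteristic function of $W\Lambda^\kappa$.
\end{lem}

\begin{proof}
Elements of $\A_\kappa$ belong to $\D$ and have infinitesimal character $\Lambda^\kappa$. Conversely, let $F$ be spectrally supported on $W\Lambda^\kappa$. Then $F$ is a smooth vector, and $\langle\Box F,F\rangle=0$ by (\ref{casimir_laplace}). So $\bar\partial F=0$.
\end{proof}

\section{Poincar\'e series}\label{sec_poincare}

Let $\Gamma_\infty$ be the group of all matrices $\left(\begin{smallmatrix}E_m&b\\0&E_m\end{smallmatrix}\right)$ in $\Gamma$. The matrices $b$ form a lattice. Let $X$ be a fundamental parallelotope for it, and put $c_\Gamma=\#(\Gamma\cap\{\pm E_{2m}\})\vol(X)$. Fix a positive definite $\tau$ in the dual lattice.

The Casimir elements do not preserve the single series of the introduction, so we define a larger family.

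\begin{defn}
Let $\V$ be the space of functions $\phi(\eta)=q(\eta)e^{-\trace\eta}$ on $Y$, where $q$ is a polynomial. For $\phi\in\V$ and $\eps>0$ let
\begin{equation*}
 H_\tau(z,\eps,\phi)\:=\:\phi(\eps y^{-1})\,e^{2\pi i\trace(\tau z)}\:,
\end{equation*}
and define the Poincar\'e series
\begin{equation*}
 P_\tau(\cdot,\eps,\phi)\:=\:c_\Gamma^{-1}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}H_\tau(\cdot,\eps,\phi)\vert_\kappa\gamma\:.
\end{equation*}
For $q=1$ we write $P_\tau(\cdot,\eps)$.
\end{defn}

The exponent in the following estimate is far from optimal. What matters is that it does not depend on $\phi$.

\begin{prop}\label{prop_convergence}
The series $P_\tau(z,\eps,\phi)$ converges absolutely and locally uniformly. There is a constant $C_\phi$, independent of $z$ and $\eps$, such that
\begin{equation*}
 \det(y)^{\frac\kappa2}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\bigl\lvert\bigl(H_\tau(\cdot,\eps,\phi)\vert_\kappa\gamma\bigr)(z)\bigr\rvert\:\leq\:C_\phi\,\eps^{-m^2}\:.
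\end{equation*}
In particular, it belongs to $L^2_\kappa$ and has norm $O(\eps^{-m^2})$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop_convergence}]
The function $\det(\eta)^m\phi(\eta)$ is bounded on $Y$. So it suffices to bound $\sum_\gamma f(\gamma z)$, where
\begin{equation*}
 f(z)\:=\:\det(y)^le^{-2\pi\trace(\tau y)}\:,\qquad l\:=\:m+\tfrac\kappa2\:.
\end{equation*}
Consider the $G$-invariant kernel
\begin{equation*}
 \psi(z,w)\:=\:\frac{\det(\im z)\det(\im w)}{\lvert\det(z-\bar w)\rvert^2}\:.
\end{equation*}
The integral $\int_\HH\psi(z,w)^l\,dv_w$ is independent of $z$, and it is finite because $l>m$ (\cite[Thm.~2.3.1]{Hua}, \cite[Sec.~4]{Ma1}). Fix a compact ball $\mathcal C\subset\HH$. For $x\in X$ and $w\in\mathcal C$ we have $\lvert\det(z-\bar w)\rvert\ll(1+\trace y)^m$, hence $f(z)\ll\psi(z,w)^l$. Each coset $\Gamma_\infty\gamma$ contains an element which moves the real part of $z$ into $X$. Therefore
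\begin{equation*}
 f(\gamma z)\:\ll\:\sum_{\gamma_1\in\Gamma_\infty\gamma}\:\int_{\gamma_1^{-1}\mathcal C}\psi(z,w)^l\,dv_w\:.
\end{equation*}
The $\Gamma$-translates of $\mathcal C$ cover each point a bounded number of times, so summation over $\gamma$ gives the bound. For $z$ in a compact set we have $\psi(z,w)\ll\psi(i,w)$ uniformly in $w$. This gives locally uniform convergence. The last claim follows as $\Gamma\backslash\HH$ has finite volume.
\end{proof}

For $F\in L^2_\kappa$ the Fourier coefficient
\begin{equation*}
 A_\tau(y)\:=\:\vol(X)^{-1}\int_XF(x+iy)\,e^{-2\pi i\trace(\tau x)}\,dx
\end{equation*}
is defined for almost all $y$. By Proposition~\ref{prop_convergence} we may unfold, and we get the absolutely convergent integral
\begin{equation}\label{unfolding}
 \langle F,P_\tau(\cdot,\eps)\rangle\:=\:\int_YA_\tau(y)\,e^{-2\pi\trace(\tau y)-\eps\trace(y^{-1})}\det(y)^{\kappa-m-1}\,dy\:.
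\end{equation}
For $f\in\A_\kappa$ we have $A_\tau(y)=a_f(\tau)e^{-2\pi\trace(\tau y)}$. In this case (\ref{unfolding}) equals $b_\tau(\eps)a_f(\tau)$, with $b_\tau$ as in (\ref{def_b}). Let $p_\tau\in\A_\kappa$ be the form with $\langle f,p_\tau\rangle=a_f(\tau)$ for all $f\in\A_\kappa$. Then
\begin{equation}\label{holomorphic_part}
 \pr P_\tau(\cdot,\eps)\:=\:b_\tau(\eps)\,p_\tau\:.
\end{equation}

From now on we use the notation
\begin{equation*}
 \eps\:=\:e^{-2t}\:,\qquad\omega_0\:=\:\sum_{j=1}^m(\kappa-j)\:.
\end{equation*}

\begin{lem}\label{lem_bessel}
For large $t$ we have $e^{\omega_0t}\,b_\tau(e^{-2t})\gg t^\iota e^{\omega t}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem_bessel}]
If $\kappa>m$, then $\omega=\omega_0$, and $b_\tau(\eps)$ increases as $\eps$ decreases. So let $r=m-\kappa\geq0$. Then $r<m$ and $\omega-\omega_0=r(r+1)$. We restrict the integral (\ref{def_b}) to those $y$ whose eigenvalues $y_1<\dots<y_m$ satisfy
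\begin{gather*}
 2j\eps\leq y_j\leq(2j+1)\eps\quad(j\leq r)\:,\qquad(4r+2)\eps\leq y_{r+1}\leq1\:,\\
 2j\leq y_j\leq2j+1\quad(j>r+1)\:.
\end{gather*}
There the exponential factor is bounded from below. The measure $dy$ has the density $\prod_{i<j}(y_j-y_i)\gg\eps^{r(r-1)/2}y_{r+1}^r$, and
$\det(y)^{-r-1}\gg\eps^{-r(r+1)}y_{r+1}^{-r-1}$. The first $r$ variables range over a volume $\eps^r$. Together,
\begin{equation*}
 b_\tau(\eps)\:\gg\:\eps^{-\frac{r(r+1)}2}\int_{(4r+2)\eps}^1\frac{dy_{r+1}}{y_{r+1}}\:\gg\:t\,e^{r(r+1)t}\:.\qedhere
\end{equation*}
\end{proof}

\section{Action of Casimir elements on the Poincar\'e series}\label{sec_action}

We do not need explicit formulae for the Casimir elements. Their homogeneity is enough.

Put $\eta=y^{-1}=2i(z-\bar z)^{-1}$. The differentials of the entries of $z$ and $\eta$ form a basis of the complexified cotangent space of $\HH$. Let $\partial_z$ and $\partial_\eta$ be the dual vector fields. Thus $\partial_\eta$ annihilates holomorphic functions, and $\partial_z$ annihilates functions of $y$.

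\begin{lem}\label{lem_homogeneity}
In weight $\kappa$, every $Z\in\zz_\CC$ acts as a finite linear combination of the operators $\eta^{\alpha}\partial_z^{\beta}\partial_\eta^{\gamma}$, with multi-indices satisfying $\lvert\gamma\rvert=\lvert\alpha\rvert+\lvert\beta\rvert$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem_homogeneity}]
On $G$ the operator $Z$ is bi-invariant. So it is a polynomial in the infinitesimal generators of the action $F\mapsto F\vert_\kappa g$. We have
\begin{equation*}
 \eta(gz)\:=\:(cz+d)\,\eta\,(c\bar z+d)'\:=\:(cz+d)\,\eta\,(cz+d)'-2i(cz+d)c'\:.
\end{equation*}
Hence these generators have coefficients which are polynomials in $z$ and $\eta$, and so has $Z$. As $Z$ commutes with real translations, its coefficients do not depend on $z$. It also commutes with the dilations $(z,\eta)\mapsto(rz,r^{-1}\eta)$, $r>0$. This gives the condition on the degrees.
\end{proof}

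Write $D_-(v,\Lambda)=\sum_lZ_l(\Lambda)v^l$ with $Z_l\in\zz_\CC$, and define the shifted Euler operator
\begin{equation*}
 \vartheta\:=\:\omega_0-2\sum_{i\leq j}\eta_{ij}\frac{\partial}{\partial\eta_{ij}}\:.
\end{equation*}

\begin{lem}\label{lem_constant_term}
The operator $\sum_lZ_l\vartheta^l$ annihilates all smooth functions of $y$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem_constant_term}]
Write $y=n\,\mathrm{diag}(d_1,\dots,d_m)\,n'$ with $n$ upper triangular and unipotent. For $\Lambda\in\CC^m$ consider the power function
\begin{equation*}
 f_\Lambda(y)\:=\:\prod_jd_j^{\frac12(\Lambda_j+\delta_j-\kappa)}\:.
\end{equation*}
Its lift belongs to a principal series with parameter $\Lambda$, so $Z_lf_\Lambda=Z_l(\Lambda)f_\Lambda$. It is homogeneous in $y$ of degree $\frac12(\sum_j\Lambda_j-\omega_0)$, so $\vartheta f_\Lambda=(\sum_j\Lambda_j)f_\Lambda$. Thus our operator acts on $f_\Lambda$ by $D_-(\sum_j\Lambda_j,\Lambda)=0$. But a $\GL_m(\RR)$-invariant differential operator on $Y$ is determined by its eigenvalues on the power functions \cite[\S6]{Maa}.
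\end{proof}

For $\phi\in\V$ define the rescaled Poincar\'e series
\begin{equation*}
 Q_\phi(t)\:=\:e^{\omega_0t}\,P_\tau(\cdot,e^{-2t},\phi)\:.
\end{equation*}

\begin{prop}\label{prop_ode}
Each $Q_\phi$ is a smooth curve in $\D$, with derivative $Q_{\vartheta\phi}$. For $Z\in\zz_\CC$ there are finitely many linear maps $Z^{(r)}:\V\to\V$ such that
\begin{equation}\label{Z_on_Q}
 ZQ_\phi(t)\:=\:\sum_{r\geq0}e^{-2rt}\,Q_{Z^{(r)}\phi}(t)\:.
\end{equation}
For each $\phi\in\V$ there are finitely many $\phi_r\in\V$ such that
\begin{equation}\label{ode}
 \prod_{i=1}^{2^m}\Bigl(\frac d{dt}-s_i\Bigr)\,Q_\phi(t)\:=\:\sum_{r\geq1}e^{-2rt}\,Q_{\phi_r}(t)\:.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop_ode}]
For a monomial as in Lemma~\ref{lem_homogeneity} we have
\begin{equation*}
 \eta^\alpha\partial_z^\beta\partial_\eta^\gamma\,H_\tau(z,\eps,\phi)\:=\:c_\beta(\tau)\,\eps^{\lvert\beta\rvert}\,H_\tau(z,\eps,\eta^\alpha\partial_\eta^\gamma\phi)\:,
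\end{equation*}
with constants $c_\beta(\tau)$, where $c_0(\tau)=1$. Collecting the terms with $\lvert\beta\rvert=r$ defines $Z^{(r)}$. In particular, $Z^{(0)}$ is the action of $Z$ on functions of $\eta$ alone. The operator $Z$ commutes with $\Gamma$, and locally uniformly convergent series may be differentiated termwise as distributions. So Proposition~\ref{prop_convergence} gives (\ref{Z_on_Q}) and $Q_\phi(t)\in\D$.

Termwise integration shows $Q_\phi(t_1)-Q_\phi(t_0)=\int_{t_0}^{t_1}Q_{\vartheta\phi}(t)\,dt$. All these curves are locally bounded in $L^2_\kappa$. Hence they are continuous, and then smooth, in $L^2_\kappa$. By (\ref{Z_on_Q}) they are smooth in $\D$.

The left hand side of (\ref{ode}) now equals $\sum_lZ_lQ_{\vartheta^l\phi}(t)$. Expand it by (\ref{Z_on_Q}). The term for $r=0$ vanishes by Lemma~\ref{lem_constant_term}.
\end{proof}

\section{Results for arbitrary genus and weight}\label{sec_limit}

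\begin{thm}\label{thm_limit}
Let $m\geq1$ and $\kappa\geq1$ be integers, and let $\tau>0$. Then
\begin{equation*}
 \lim_{\eps\to0}\frac{P_\tau(\cdot,\eps)}{b_\tau(\eps)}\:=\:p_\tau\:=\:\sum_f\overline{a_f(\tau)}\,f\:,
\end{equation*}
where $f$ runs through an orthonormal basis of $\A_\kappa$. The convergence holds in $L^2_\kappa$ and locally uniformly on $\HH$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm_limit}]
For $\phi\in\V$ define curves in $\D$ by
\begin{equation*}
 U_0\:=\:Q_\phi\:,\qquad U_i\:=\:\Bigl(\frac d{dt}-s_i\Bigr)U_{i-1}\quad(1\leq i\leq2^m)\:.
\end{equation*}
So $U_{2^m}$ is the right hand side of (\ref{ode}). By Corollary~\ref{cor_roots}, the operators $e^{ts_i}$, $t\geq0$, form strongly continuous semigroups on $L^2_\kappa$. Their norms are at most $e^{\omega t}$, and at most $e^{(\omega-1)t}$ if $i>1+\iota$. Variation of constants gives
\begin{equation}\label{duhamel}
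 U_{i-1}(t)\:=\:e^{ts_i}U_{i-1}(0)+\int_0^te^{(t-r)s_i}U_i(r)\,dr\:.
\end{equation}

\emph{A common bound for the family.} Call $a\in\RR$ admissible if $\lVert Q_\phi(t)\rVert=O(e^{at})$ on $t\geq0$ for every $\phi\in\V$, with constants depending on $\phi$. By Proposition~\ref{prop_convergence}, the number $\omega_0+2m^2$ is admissible. If $a$ is admissible, then $\lVert U_{2^m}(t)\rVert=O(e^{(a-2)t})$. Applying (\ref{duhamel}) for $i=2^m,\dots,1$, we see that every number greater than $\max(a-2,\omega)$ is admissible. After finitely many steps we find that $\omega+\frac12$ is admissible.

Hence $\lVert U_{2^m}(t)\rVert=O(e^{(\omega-\frac32)t})$. We apply (\ref{duhamel}) once more, now only for $i>1+\iota$, and obtain
\begin{equation}\label{error}
 \lVert U_{1+\iota}(t)\rVert\:=\:O\bigl(e^{(\omega-\frac12)t}\bigr)\:.
\end{equation}

\emph{The leading roots.} Define
\begin{equation*}
 \Phi(t,\Lambda)\:=\:\begin{cases}e^{t(s_1-\omega)},&\textrm{if }\iota=0\:,\\[1mm]
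 e^{-\omega t}\int_0^te^{(t-r)s_1+rs_2}\,dr,&\textrm{if }\iota=1\:.\end{cases}
\end{equation*}
Then $\lvert\Phi(t,\Lambda)\rvert\leq t^\iota$ on the spectrum. The remaining equations (\ref{duhamel}) give
\begin{multline}\label{solution}
 e^{-\omega t}Q_\phi(t)\:=\:\iota\,e^{t(s_1-\omega)}U_0(0)+\Phi(t,\Lambda)U_\iota(0)\\
 +\int_0^t\Phi(t-r,\Lambda)\,e^{-\omega r}U_{1+\iota}(r)\,dr\:.
\end{multline}
We claim that $t^{-\iota}\Phi(t,\Lambda)\to0$ as $t\to\infty$, for every unitary parameter $\Lambda\notin W\Lambda^\kappa$ of weight $\kappa$. If $\re s_1<\omega$, this is clear from $\re s_2\leq\re s_1$. If $\re s_1=\omega$, then Theorem~\ref{thm_unitary}(c) shows that $\iota=1$ and $\Lambda_m\neq0$. In this case
\begin{equation*}
 \lvert\Phi(t,\Lambda)\rvert\:=\:e^{-\omega t}\left\lvert\frac{e^{ts_1}-e^{ts_2}}{s_1-s_2}\right\rvert\:\leq\:\frac1{\lvert\Lambda_m\rvert}\:,
\end{equation*}
which proves the claim.

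\emph{The non-holomorphic part.} Fix $r\geq0$. For $t>r$ the operators $t^{-\iota}\Phi(t-r,\Lambda)(1-\pr)$ have norm at most one. By the claim, Lemma~\ref{lem_holomorphic} and dominated convergence, they tend to zero strongly as $t\to\infty$. By (\ref{error}) the function $\lVert e^{-\omega r}U_{1+\iota}(r)\rVert$ is integrable on $(0,\infty)$. The first term on the right of (\ref{solution}) is bounded, and it is absent for $\iota=0$. So a second application of dominated convergence yields
\begin{equation}\label{little_o}
 \lVert(1-\pr)Q_\phi(t)\rVert\:=\:o\bigl(t^\iota e^{\omega t}\bigr)\qquad\textrm{for all }\phi\in\V\:.
\end{equation}

\emph{Conclusion.} Take $\phi=e^{-\trace\eta}$. By (\ref{holomorphic_part}),
\begin{equation*}
 \frac{P_\tau(\cdot,\eps)}{b_\tau(\eps)}-p_\tau\:=\:\frac{(1-\pr)Q_\phi(t)}{e^{\omega_0t}\,b_\tau(e^{-2t})}\:.
\end{equation*}
This tends to zero in $L^2_\kappa$ by (\ref{little_o}) and Lemma~\ref{lem_bessel}. As $\pr$ commutes with $\zz_\CC$, equations (\ref{Z_on_Q}) and (\ref{little_o}) show that the same is true after applying any power of $C_1$. Interior elliptic estimates and Sobolev's lemma now give locally uniform convergence. The expansion of $p_\tau$ in an orthonormal basis follows from its definition.
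\end{proof}

\begin{cor}
If $2\kappa\geq m$, then the limits of Theorem~\ref{thm_limit} span $\A_\kappa$.
\end{cor}

\begin{proof}
A form orthogonal to all $p_\tau$ has no positive definite Fourier coefficients. A nonzero form with this property is singular, so its weight is less than $\frac m2$ (see \cite{Fr}).
\end{proof}

\section{Holomorphic projection}\label{sec_projection}

\begin{thm}\label{thm_projection}
Let $m\geq1$ and $\kappa\geq1$ be integers, and let $\Gamma$ be commensurable with $\Sp_m(\ZZ)$. Let $F\in L^2_\kappa$ have the Fourier coefficients $A_\tau(y)$, and write $\pr F=\sum_\tau a(\tau)e^{2\pi i\trace(\tau z)}$. Then for every $\tau>0$,
\begin{equation}\label{main_formula}
 a(\tau)\:=\:\lim_{\eps\to0}\:
 \frac{\displaystyle\int_YA_\tau(y)\,e^{-2\pi\trace(\tau y)-\eps\trace(y^{-1})}\det(y)^{\kappa-m-1}\,dy}
 {\displaystyle\int_Ye^{-4\pi\trace(\tau y)-\eps\trace(y^{-1})}\det(y)^{\kappa-m-1}\,dy}\:.
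\end{equation}
Both integrals converge absolutely, and the limit is uniform for $\lVert F\rVert\leq1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm_projection}]
By (\ref{unfolding}) the quotient is $\langle F,P_\tau(\cdot,\eps)/b_\tau(\eps)\rangle$. By Theorem~\ref{thm_limit} it converges, uniformly on the unit ball, to $\langle F,p_\tau\rangle=\langle\pr F,p_\tau\rangle=a(\tau)$.
\end{proof}

For $\kappa>m$ the denominator of (\ref{main_formula}) tends to
\begin{equation*}
 b_\tau(0)\:=\:\Gamma_m\bigl(\kappa-\tfrac{m+1}2\bigr)\det(4\pi\tau)^{\frac{m+1}2-\kappa}\:,
\end{equation*}
where $\Gamma_m$ is the gamma function of the cone $Y$. This is the usual normalization of Sturm's operator. So by dominated convergence, Sturm's formula holds in its classical form whenever the integral (\ref{sturm_integral}) converges absolutely.

The phantom terms of \cite{MW} and \cite{Ma2} are produced by Maass derivatives of holomorphic cusp forms of weight $m-1$. These derivatives belong to $L^2_{m+1}$ and are orthogonal to $\A_{m+1}$. So (\ref{main_formula}) assigns the value zero to them. The phantoms are thus an effect of the factor $\det(y)^s$.

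We make the formula explicit for weight two in genus two. It applies in particular to paramodular groups.

\begin{cor}
Let $m=\kappa=2$. For $F\in L^2_2$ and $\tau>0$ we have
\begin{equation*}
 a(\tau)\:=\:\lim_{\eps\to0}\:\frac{4\sqrt{\det\tau}}{\log(1/\eps)}\int_YA_\tau(y)\,e^{-2\pi\trace(\tau y)-\eps\trace(y^{-1})}\,\frac{dy}{\det(y)}\:.
\end{equation*}
\end{cor}

\begin{proof}
If $4\pi\tau=E_2$, then integration over the eigenvalues gives
\begin{equation*}
 b_\tau(\eps)\:=\:\pi\int_{0<y_1<y_2}e^{-y_1-y_2-\frac\eps{y_1}-\frac\eps{y_2}}\Bigl(\frac1{y_1}-\frac1{y_2}\Bigr)dy_1\,dy_2\:\sim\:\pi\log\frac1\eps\:.
\end{equation*}
For general $\tau$, a linear substitution shows that $\det(4\pi\tau)^{\frac12}b_\tau(\eps)$ lies between two values of this integral, taken at constant multiples of $\eps$. So it has the same asymptotics.
\end{proof}

\section*{Appendix -- Vector valued weights and tube domains}
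\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

There is a second way to recover the projection from Fourier coefficients. It is an iteration rather than a closed formula, but it needs no information on unitary representations. We use Berezin's transform \cite{Be} with coefficients in a vector bundle. For its scalar $\Gamma$-equivariant form see \cite{Ra}.

Let $\T=V+i\Omega$ be the tube over a symmetric cone $\Omega$ in a Euclidean space $V$. Write the invariant measure as $dv=\Delta(y)^{-1}dx\,dy$. Let $G$ now be a finite connected cover of the identity component of the automorphism group of $\T$. An irreducible unitary representation of a maximal compact subgroup defines a homogeneous Hermitian holomorphic vector bundle. We trivialize it by the canonical factor of automorphy. Then translations act trivially on the fibres, and the metric is given by a positive matrix $h(y)$.

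Let $\Gamma\subset G$ be a discrete group which contains a lattice of translations. Let $L^2$ be the space of $\Gamma$-invariant sections which are square integrable modulo $\Gamma$, and let $\pr$ be the projection to the holomorphic ones.

For a large integer $N$ and for $\xi\in\Omega$ put
\begin{equation*}
 C(\xi)=\int_\Omega h(y)\,e^{-4\pi(\xi,y)}\Delta(y)^{N-1}dy\:,\qquad
 \K(z,w)=\int_\Omega e^{2\pi i(\xi,z-\bar w)}\,C(\xi)^{-1}d\xi\:.
\end{equation*}
Let $C_0$ and $\K_0$ be the same functions for the trivial line bundle, $h=1$. We use the following standard facts (\cite[\S5]{BB}, \cite[Ch.~XIII]{FK}, \cite{Cl}).
\begin{itemize}
 \item $\K$ and $\K_0$ are the reproducing kernels of the holomorphic sections on $\T$ which are square integrable for $d\mu=\Delta(y)^Ndv$. They are $G$-equivariant for the bundles twisted by the $N$-th power of the canonical bundle.
 \item $\K_0$ has no zeros, and $d_N=\K_0(z,z)\Delta(y)^N$ is a positive constant.
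 \item For any given $r$, the invariant pointwise norms of both kernels are $O(e^{-r\dist(z,w)})$ if $N$ is large enough.
\end{itemize}
We fix $N$ so large that this majorant is integrable over $\T$. For $\tau\in\overline\Omega$ define
\begin{align*}
 s_\tau(y,y_1)&=\frac{\Delta(y)^N\Delta(y_1)^N}{d_N}\int_\Omega e^{-4\pi(\xi,y+y_1)}\,C(\tau+\xi)^{-1}\frac{d\xi}{C_0(\xi)}\:,\\
 (S_\tau a)(y)&=\int_\Omega s_\tau(y,y_1)\,h(y_1)\,a(y_1)\,e^{-4\pi(\tau,y_1)}\frac{dy_1}{\Delta(y_1)}\:.
\end{align*}
So $S_\tau$ applies Sturm's operator of the high twisted weight at the shifted index $\tau+\xi$, and averages over $\xi$.

\begin{thm}\label{thm_tube}
Let $F=\sum_\tau a_\tau(y)e^{2\pi i(\tau,z)}$ belong to $L^2$, and let $\pr F=\sum_\tau a(\tau)e^{2\pi i(\tau,z)}$. Then for all $\tau\in\overline\Omega$ and all $y\in\Omega$,
\begin{equation*}
 a(\tau)\:=\:\lim_{n\to\infty}(S_\tau^na_\tau)(y)\:.
\end{equation*}
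\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm_tube}]
Define the $G$-equivariant operator
\begin{equation*}
 (SF)(z)\:=\:\K_0(z,z)^{-1}\int_\T\K(z,w)\,h(\im w)\,F(w)\,\K_0(w,z)\,d\mu_w\:.
\end{equation*}
By Schur's test it is bounded on $L^2$. The sum $\sum_{\gamma\in\Gamma}e^{-r\dist(\gamma z,w)}$ is bounded in $w$, locally uniformly in $z$. So by Schwarz' inequality, $S$ maps $L^2$-convergent sequences to locally uniformly convergent ones.

Let $\Pi$ be the orthogonal projection with kernel $\K$, and let $\lVert\cdot\rVert_\mu$ be the norm of sections over all of $\T$ with respect to $\mu$. Put $k_z=\K_0(\cdot,z)\K_0(z,z)^{-\frac12}$. The reproducing property gives
\begin{equation*}
 \int_\T k_z(w)\overline{k_z(w_1)}\,dv_z\:=\:d_N^{-1}\K_0(w,w_1)\:.
\end{equation*}
Write $\lVert Fk_z\rVert_\mu^2$ as an integral over $w$, and $\lVert\Pi(Fk_z)\rVert_\mu^2$ as an integral over $w$ and $w_1$. Then integrate over $z\in\Gamma\backslash\T$. The integrands are invariant under the diagonal action of $\Gamma$, and the integrals converge absolutely by Schur's test. So we may instead let $z$ run through $\T$ and take another variable modulo $\Gamma$. This yields
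\begin{equation*}
 \int_{\Gamma\backslash\T}\lVert Fk_z\rVert_\mu^2\,dv_z\:=\:\lVert F\rVert^2\:,\qquad
 \int_{\Gamma\backslash\T}\lVert\Pi(Fk_z)\rVert_\mu^2\,dv_z\:=\:\langle SF,F\rangle\:.
\end{equation*}
Hence $0\leq S\leq1$. Moreover, $SF=F$ if and only if $Fk_z$ is holomorphic for almost all $z$, that is, if and only if $F$ is holomorphic. By the spectral theorem $S^nF\to\pr F$ in $L^2$, and therefore locally uniformly.

It remains to compute the action of $S$ on Fourier coefficients. For $w=x_1+iy_1$, Parseval's formula gives
\begin{multline*}
 \int_V\K(z,w)\,\K_0(w,z)\,e^{2\pi i(\tau,w-z)}\,dx_1\\
 =\:\int_\Omega e^{-4\pi(\xi,y)-4\pi(\tau+\xi,y_1)}\,C(\tau+\xi)^{-1}\frac{d\xi}{C_0(\xi)}\:.
\end{multline*}
So the $\tau$-th coefficient of $SF$ is $S_\tau a_\tau$, and the theorem follows.
\end{proof}

For scalar weights in the discrete series we recover Sturm's formula on every tube domain, for instance for $\SO(2,n)$. The only hypothesis on $F\in L^2$ is that the integral exists.

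\begin{cor}
Let the bundle have rank one, and let $\tau\in\Omega$. Assume that the measure $d\nu=h(y)e^{-4\pi(\tau,y)}\Delta(y)^{-1}dy$ is finite, and that $a_\tau\in L^1(\nu)$. Then
\begin{equation*}
 a(\tau)\:=\:\nu(\Omega)^{-1}\int_\Omega a_\tau\,d\nu\:.
\end{equation*}
\end{cor}

\begin{proof}
The kernel $s_\tau$ is positive and symmetric. Integrating over $y_1$ first, we find $S_\tau1=1$. Thus $S_\tau$ preserves $\nu$-integrals, and it is a contraction of both $L^1(\nu)$ and $L^\infty(\nu)$. Splitting $a_\tau$ into a bounded function and a function of small $L^1$-norm shows that the sequence $S_\tau^na_\tau$ is uniformly integrable. So we may integrate the limit of Theorem~\ref{thm_tube} against $\nu$.
\end{proof}

\end{document}
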